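\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Glt}{\widetilde{\mathrm{GL}}{}^+(2,\mathbb{R})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\Cohp}{\Coh_{(p)}(X)}

\title[Stability conditions on generic complex tori]{Stability conditions on generic complex tori:\\ a short proof of Meinhardt's theorem}
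\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Meinhardt's description of a simply connected component of $\Stab(X)$, where $X$ is a generic complex torus. The logarithms of the central charges of a point and of $\cO_X$ identify this component with a convex open subset of $\mathbb{C}^2$.
\end{abstract}

\maketitle

\section{Introduction}

Stability conditions on triangulated categories are due to T.~Bridgeland \cite{Br1}. The numerical locally finite ones on the derived category $\Db(X)$ of a compact complex manifold form a complex manifold $\Stab(X)$. It was determined for curves by Bridgeland, S.~Okada \cite{Ok} and E.~Macr\`i \cite{Ma}. For K3 and abelian surfaces it was studied by Bridgeland \cite{Br2} and by D.~Huybrechts, E.~Macr\`i and P.~Stellari \cite{HMS}. S.~Meinhardt \cite{Me} treated complex tori $X$ of any dimension $d$ which are \emph{generic}, in the sense that
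\[ \Ho^{p,p}(X)\cap\Ho^{2p}(X,\mathbb{Z})=0\qquad\text{for }0<p<d. \]
Our aim is a simpler proof of his main result.

\begin{theorem}[Meinhardt]\label{main}
Let $X$ be a generic complex torus of dimension $d$. Denote by $U(X)\subseteq\Stab(X)$ the locus where all skyscraper sheaves $k(y)$ are semistable of a common phase $\phi$ and all $L\in\Pic^0(X)$ are semistable of a common phase $\psi$. Then $U(X)$ is a connected component of $\Stab(X)$, it is simply connected, and its decomposition into distinct orbits is
\[ U(X)=\bigsqcup_{0\le p<d}\sigma_{(p)}\cdot\Glt\ \ \sqcup\bigsqcup_{\substack{1\le p<d\\ \gamma\in(0,1/2)}}\sigma_{(p)}^\gamma\cdot\Glt . \]
Here $\sigma_{(p)}$ and $\sigma_{(p)}^\gamma$ have the heart $\Cohp$ defined in Section 3, and their central charges are
\[ Z_{(p)}=-\ch_d+(-1)^p\,i\rk,\qquad Z_{(p)}^\gamma=-\ch_d-(-1)^p\cot(\pi\gamma)\rk. \]
\end{theorem}

The proof in \cite{Me} is for $d\ge3$, and refers to earlier work for $d\le2$. We also assume $d\ge3$, and return to the two remaining dimensions in Remark~\ref{low}.

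For $\sigma=(Z,\cP)\in U(X)$ define $\lambda(\sigma)=(u,v)\in\mathbb{C}^2$ by
\[ Z(k(y))=e^{i\pi u},\quad \Rea u=\phi,\qquad Z(\cO_X)=e^{i\pi v},\quad\Rea v=\psi. \]
We show that $\lambda$ is a homeomorphism from $U(X)$ onto the convex set
\[ \Omega=\{(u,v)\in\mathbb{C}^2\mid 0<\Rea(u-v)<d\}. \]
This rests on two observations.

First, for $1\le p<d$ the objects $k(y)$ and $L[p]$ form a simple-minded collection. For formal reasons they are therefore the simple objects of a heart of finite length, and these $d-1$ hearts give open charts covering $U(X)$. This replaces the iterated tilts, the verification of chain conditions and the study of stable objects in \cite[\S3]{Me}.

Second, a trace argument with one class in $\Ho^1(X,\cO_X)$ shows that $k(y)$ is stable whenever it is semistable. This excludes the values $0$ and $d$ for $\phi-\psi$, and replaces the analysis of boundaries of orbits in \cite[\S4]{Me}. Neither Bridgeland's deformation theorem nor the Seifert--van Kampen theorem is needed.

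The one deep input is the theorem of Bando and Siu, as in \cite{Me}. Its application to generic tori goes back to C.~Voisin \cite{Vo} and M.~Verbitsky \cite{Ve}. The lemma on simple-minded collections is known, see \cite{AN} and, for infinite collections, \cite[Theorem 2.5]{Bo}; we include a proof. Charts coming from hearts of finite length are a familiar tool, used for example in \cite{Ma}. The trace argument is an infinitesimal analogue of an argument of L.~Fu, C.~Li and X.~Zhao \cite{FLZ}. For projective varieties with finite Albanese morphism, and under the support property, they deduce the stability of points from A.~Polishchuk's theorem \cite{Po} that $\Pic^0$ acts trivially on $\Stab$. Our way of reducing to an exact sequence without morphisms from the subobject to the quotient is taken from \cite[\S2]{HMS}, which builds on an idea of Mukai.

The method also shows that $\Stab(X)$ is disconnected for $d\ge4$ (Remark~\ref{disc}). The question of connectedness is left open in \cite{Me}.

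\section{Coherent sheaves on generic tori}

This section provides generators of $\Db(X)$ and the trace argument. By $\Db(X)$ we mean the derived category of complexes of $\cO_X$-modules with bounded coherent cohomology. A class of objects \emph{generates} a triangulated category if it lies in no proper strictly full triangulated subcategory.

A subvariety of a compact K\"ahler manifold has a nonzero Hodge class. So every proper analytic subset of $X$ is finite. Hence torsion sheaves have finite length, and nonzero morphisms between line bundles are isomorphisms. Since $d\ge3$, the Hodge classes $c_1$ and $c_2$ of every coherent sheaf vanish. For a vector bundle $L\neq0$ we have, using Serre duality,
\begin{equation}\label{homs}
\Hom(L,k(y)[i])\ne0\iff i=0,\qquad \Hom(k(y),L[i])\ne0\iff i=d.
\end{equation}

\begin{theorem}[{Bando--Siu \cite[Theorem 3 and Corollary 3]{BS}}]\label{bs}
A slope stable reflexive sheaf with $c_1=c_2=0$ on a compact K\"ahler manifold is the flat vector bundle of an irreducible unitary representation of the fundamental group.
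\end{theorem}

\begin{prop}\label{gen}
Every coherent sheaf on $X$ has a finite filtration in which each quotient is some $k(y)$ or a nonzero subsheaf of some $L\in\Pic^0(X)$. In particular, the sheaves $k(y)$ and $L\in\Pic^0(X)$ generate $\Db(X)$.
\end{prop}

\begin{proof}
The torsion subsheaf has finite length. Filtering the torsionfree quotient by a maximal chain of saturated subsheaves, we reduce to a torsionfree sheaf $I\ne0$ with no subsheaf of rank strictly between $0$ and $\rk I$. Then $I^{\vee\vee}$ has no such subsheaf either, so it is slope stable. As $\pi_1(X)$ is abelian, Theorem~\ref{bs} gives $I^{\vee\vee}\in\Pic^0(X)$. The last assertion follows because $I^{\vee\vee}/I$ has finite length.
\end{proof}

Thus $\ch_d$ takes integer values. The numerical central charges, which by Riemann--Roch are those factoring through $\ch$, are given by
\begin{equation}\label{charge}
Z(E)=\ch_d(E)\,Z(k(y))+\rk(E)\,Z(\cO_X),
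\end{equation}
where the two values $Z(k(y))$ and $Z(\cO_X)$ are arbitrary.

\begin{lemma}\label{trace}
If $A\to k(y)\to B\to A[1]$ is a triangle in $\Db(X)$ with $\Hom(A,B)=0$, then $\rk A=0$.
\end{lemma}

\begin{proof}
Choose $0\ne\xi\in\Ho^1(X,\cO_X)=\Hom(\cO_X,\cO_X[1])$. Tensoring with $\xi$ gives morphisms $\xi_E\colon E\to E[1]$, natural in $E$. The extension of $\cO_X$ by $\cO_X$ with class $\xi$ splits near $y$, so $\xi_{k(y)}=0$. By naturality, $\xi_A$ is killed by the second map in the exact sequence
\[ 0=\Hom(A,B)\longrightarrow\Hom(A,A[1])\longrightarrow\Hom(A,k(y)[1]). \]
Hence $\xi_A=0$. Since $X$ is smooth, $A$ is a perfect complex, and the composition $\cO_X\to R\mathcal{H}om(A,A)\to\cO_X$ of the unit and the trace is multiplication by $\rk A$ (see \cite[\S8]{Il}). Applying $\Ho^1$ we find $\rk(A)\,\xi=\operatorname{tr}(\xi_A)=0$.
\end{proof}

\section{The stability conditions in $U(X)$}

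In this section we construct the hearts, show that $\lambda$ is a bijection onto $\Omega$, and read off the orbits. A \emph{heart} always means the heart of a bounded t-structure. We use repeatedly that a heart contained in another one is equal to it.

\begin{lemma}\label{smc}
Let $\cS$ be a class of nonzero objects generating a triangulated category $\cD$. Assume for all $S,S'\in\cS$ that $\Hom(S,S'[i])=0$ for $i<0$ and that every nonzero morphism $S\to S'$ is invertible. Then the extension closure $\cA$ of $\cS$ is a heart of finite length whose simple objects are, up to isomorphism, those of $\cS$.
\end{lemma}

\begin{proof}
As $\cS$ generates, every object has a finite filtration by triangles whose factors are shifts of objects of $\cS$. Suppose that a factor $S[m]$ is directly followed by $S'[n]$ with $m<n$. By the octahedral axiom we can merge the two into one factor $C$, with a triangle
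\[ S[m]\longrightarrow C\longrightarrow S'[n]\stackrel{\delta}{\longrightarrow}S[m+1]. \]
By assumption $\delta$ is invertible or zero. In the first case $C=0$ and we delete both factors. In the second case $C$ is their direct sum and we interchange them. Each step shortens the filtration, or keeps its length and lowers the number of pairs in the wrong order. So we arrive at a filtration with non-increasing shifts, and hence at one with factors in $\cA[n_1],\dots,\cA[n_r]$, where $n_1>\dots>n_r$. Together with $\Hom(\cA,\cA[i])=0$ for $i<0$, this says that $\cA$ is a heart \cite[Lemma 3.2]{Br1}.

Every object of $\cA$ has a finite filtration in $\cA$ with factors in $\cS$. In particular, a nonzero subobject $E$ of $S\in\cS$ contains some $S'\in\cS$. The inclusion $S'\to S$ is invertible, so $E=S$. Thus the objects of $\cS$ are simple, and the lemma follows.
\end{proof}

Put $\Coh_{(0)}(X)=\Coh(X)$. For $1\le p<d$ let $\Cohp$ be the extension closure of the objects $k(y)$, $y\in X$, and $L[p]$, $L\in\Pic^0(X)$.

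\begin{cor}\label{hearts}
For $1\le p<d$ the category $\Cohp$ is a heart of finite length with simple objects $k(y)$ and $L[p]$. In particular, each of its nonzero objects $E$ satisfies
\begin{equation}\label{cone}
\ch(E)=m\ch(k(y))+n\ch(\cO_X[p])\quad\text{with } m,n\ge0,\ m+n>0.
\end{equation}
\end{cor}

\begin{proof}
By \eqref{homs}, morphisms between $L[p]$ and $k(y)$ occur only in the positive degrees $p$ and $d-p$. Within each of the two families the hypotheses of Lemma~\ref{smc} are clear, and together they generate by Proposition~\ref{gen}.
\end{proof}

The heart called $\Cohp$ in \cite{Me} contains all $k(y)$ and $L[p]$, so it agrees with ours.

We recall how a heart $\cA$ of finite length yields stability conditions. Let $t\in\mathbb{R}$, and suppose that a central charge $Z$ maps the simple objects of $\cA$ to nonzero numbers with phases in a compact interval $J\subset(t,t+1]$. By \cite[Propositions 2.4 and 5.3]{Br1}, rotated by $t$, there is a unique stability condition $(Z,\cP)$ with $\cP((t,t+1])=\cA$. For $0\ne E\in\cA$, the extreme Harder--Narasimhan phases $\phi^+(E)$ and $\phi^-(E)$ are the largest phase of a subobject and the smallest phase of a quotient. In particular, simple objects are stable. This stability condition is locally finite: all phases lie in $J+\mathbb{Z}$, so for $0<2\eta<1-|J|$ each $\cP((s-\eta,s+\eta))$ lies in a single shift of $\cA$.

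\begin{prop}\label{strict}
For $\sigma=(Z,\cP)\in U(X)$ every $k(y)$ is stable, and $0<\phi-\psi<d$.
\end{prop}

\begin{proof}
By local finiteness, the abelian category $\cP(\phi)$ has finite length. In this category choose a simple subobject $S\subseteq k(y)$. Let $A\subseteq k(y)$ be maximal among the subobjects all of whose composition factors are isomorphic to $S$. By maximality $\Hom(S,k(y)/A)=0$, and hence $\Hom(A,k(y)/A)=0$. Lemma~\ref{trace} gives $\rk A=0$, so $\rk S=0$. By \eqref{charge} we have $Z(S)=mZ(k(y))$ for an integer $m$, and $m\ge1$ because $S$ has phase $\phi$. Now $k(y)/S\in\cP(\phi)$ has central charge $(1-m)Z(k(y))$, so it is zero. Thus $k(y)$ is stable.

The nonzero morphisms $\cO_X\to k(y)$ and $k(y)\to\cO_X[d]$ give $\psi\le\phi\le\psi+d$. In case of an equality, $\cO_X$ or $\cO_X[d]$ would be an object of $\cP(\phi)$ having each of the infinitely many simple objects $k(y)$ as a composition factor. This is impossible.
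\end{proof}

The intervals $(p-1,p+1)$ with $1\le p<d$ cover $(0,d)$. So whenever $0<\phi-\psi<d$, there are an integer $p$ and a real number $t$ with
\begin{equation}\label{chart}
1\le p<d\qquad\text{and}\qquad \phi,\ \psi+p\in(t,t+1).
\end{equation}

\begin{prop}\label{bij}
The map $\lambda\colon U(X)\to\Omega$ is bijective. If $\sigma=(Z,\cP)\in U(X)$ satisfies $\phi,\psi+p\in(t,t+1]$ with $1\le p<d$, then $\cP((t,t+1])=\Cohp$.
\end{prop}

\begin{proof}
By Proposition~\ref{strict}, $\lambda$ takes values in $\Omega$. Let $(u,v)\in\Omega$ have real parts $\phi,\psi$, and let $Z$ be the central charge it determines by \eqref{charge}. Take any $p$ and $t$ as in the statement; they exist by \eqref{chart}.

\emph{Existence.} Under $Z$ the simple objects $k(y)$ and $L[p]$ of $\Cohp$ have phases $\phi$ and $\psi+p$. The construction recalled above therefore gives $\sigma\in U(X)$ with $\lambda(\sigma)=(u,v)$ and $\cP((t,t+1])=\Cohp$.

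\emph{Uniqueness.} If $(Z,\cP')$ is any preimage of $(u,v)$, the heart $\cP'((t,t+1])$ contains all $k(y)$ and $L[p]$. So it equals $\Cohp$, and $\cP'=\cP$.
\end{proof}

\begin{cor}\label{explicit}
The pairs $\sigma_{(p)}=(Z_{(p)},\Cohp)$ for $0\le p<d$, and $\sigma_{(p)}^\gamma=(Z_{(p)}^\gamma,\Cohp)$ for $1\le p<d$ and $\gamma\in(0,1/2)$, are stability conditions in $U(X)$.
\end{cor}

\begin{proof}
By Proposition~\ref{bij}, $U(X)$ has a point with central charge $Z_{(p)}$ and $(\phi,\psi+p)=(1,1/2)$, and a point with central charge $Z_{(p)}^\gamma$ and $(\phi,\psi+p)=(1,1)$. For $p\ge1$ the same proposition gives $\cP((0,1])=\Cohp$.

For $p=0$ it gives $\cP((1/2,3/2])=\Coh_{(1)}(X)$. An object of $\cP(1)$ has real central charge, so it has no composition factor $L[1]$ and is a torsion sheaf. Hence there are no nonzero morphisms from a sheaf to $\cP(0)=\cP(1)[-1]$. For $0\ne I\subseteq L$, the triangle $(L/I)[-1]\to I\to L$ shows $I\in\cP([0,1/2])$, and therefore $I\in\cP((0,1/2])$. By Proposition~\ref{gen} the heart $\cP((0,1])$ contains $\Coh(X)$, so the two are equal.
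\end{proof}

\begin{theorem}\label{orbits}
The set $U(X)$ is the disjoint union of the $\Glt$-orbits of the stability conditions in Corollary~\ref{explicit}.
\end{theorem}

\begin{proof}
An element of $\Glt$ consists of a matrix $T$ of positive determinant and a lift $f\colon\mathbb{R}\to\mathbb{R}$ of its action on phases. The map $f$ is increasing and $f(s+1)=f(s)+1$. The inverse of $(T,f)$ acts by keeping the semistable objects, replacing $Z$ by $T\circ Z$, and replacing each phase $s$ by $f(s)$. So the action preserves $U(X)$, and for each integer $p$ it preserves the conditions
\[ \text{(a)}\quad p<\phi-\psi<p+1,\qquad\qquad\text{(b)}\quad\phi-\psi=p. \]
In case (b) it also preserves the positive real number $Z(\cO_X[p])/Z(k(y))$, which equals $\cot(\pi\gamma)$ for a unique $\gamma\in(0,1/2)$. These invariants distinguish the listed orbits.

By Proposition~\ref{strict}, every $\sigma\in U(X)$ satisfies (a) with $0\le p<d$ or (b) with $1\le p<d$. In case (a), let $T$ map the positively oriented basis $(Z(\cO_X[p]),Z(k(y)))$ of $\mathbb{C}$ to $(i,-1)$. In case (b), let $T$ be multiplication by $-1/Z(k(y))$. Choose the lift with $f(\phi)=1$. Then $f(\psi+p)$ is $1/2$ in case (a) and $1$ in case (b). As $\lambda$ is injective, we have moved $\sigma$ to $\sigma_{(p)}$ or to $\sigma_{(p)}^\gamma$.
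\end{proof}

\section{The topology of $U(X)$}

It remains to compare the topologies of $U(X)$ and $\Omega$. By definition \cite[\S6]{Br1}, a point $\sigma=(Z,\cP)$ of $\Stab(X)$ has a basis of neighbourhoods $B_\varepsilon(\sigma)$, $0<\varepsilon<1/8$, consisting of those $\tau=(W,\cQ)$ with
\[ \sup_{E\ne0}|\phi_\tau^\pm(E)-\phi_\sigma^\pm(E)|<\varepsilon,\qquad \sup_{E\ \sigma\text{-semistable}}\frac{|W(E)-Z(E)|}{|Z(E)|}<\sin(\pi\varepsilon). \]
For fixed $E\neq0$, the functions $\phi^\pm(E)$ and $Z(E)$ on $\Stab(X)$ are continuous.

\begin{prop}\label{clopen}
The set $U(X)$ is closed and open in $\Stab(X)$.
\end{prop}

\begin{proof}
It is closed because it is defined by the equations $\phi^+(k(y))=\phi^-(k(z))$ and $\phi^+(L)=\phi^-(L')$, for all $y,z\in X$ and $L,L'\in\Pic^0(X)$.

Given $\sigma\in U(X)$, choose $p,t$ as in \eqref{chart}, and $\varepsilon$ so small that $\phi$ and $\psi+p$ lie in $(t+\varepsilon,t+1-\varepsilon)$. For $\tau=(W,\cQ)\in B_\varepsilon(\sigma)$ we have
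\[ \Cohp\subseteq\cP((t+\varepsilon,t+1-\varepsilon))\subseteq\cQ((t,t+1]), \]
so the outer two hearts are equal. Their simple objects $k(y)$ and $L[p]$ are thus $\tau$-semistable, with phases in $(t,t+1]$ determined by $W$. As $W$ is numerical, these phases do not depend on $y$ or $L$. Hence $\tau\in U(X)$.
\end{proof}

Together with Theorem~\ref{orbits}, the next result completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{homeo}
The map $\lambda\colon U(X)\to\Omega$ is a homeomorphism. Consequently $U(X)$ is a contractible connected component of $\Stab(X)$.
\end{theorem}

\begin{proof}
The map $\lambda$ is continuous and bijective. To see that its inverse is continuous, fix $\sigma=(Z,\cP)\in U(X)$ and $p,t$ as in \eqref{chart}. Let $\tau=(W,\cQ)\in U(X)$ with $\lambda(\tau)$ close to $\lambda(\sigma)$. Then \eqref{chart} also holds for $\tau$, so
\[ \cQ((t,t+1])=\Cohp=\cP((t,t+1]). \]
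Since $Z(k(y))$ and $Z(\cO_X[p])$ lie in a common open half-plane, there is $c>0$ with $|Z(E)|\ge c(m+n)$ for all $E$ as in \eqref{cone}. Therefore
\[ \delta=\sup_{0\ne E\in\Cohp}\frac{|W(E)-Z(E)|}{|Z(E)|} \]
tends to $0$ as $\lambda(\tau)\to\lambda(\sigma)$. Once $\delta<1$, the phases of $W(E)$ and $Z(E)$ differ by at most $\arcsin(\delta)/\pi$ for all these $E$. Taking maxima over subobjects and minima over quotients, we get the same bound for $|\phi_\tau^\pm(E)-\phi_\sigma^\pm(E)|$. It extends to all nonzero objects of $\Db(X)$, because $\phi^\pm$ are computed on the extreme cohomology objects with respect to the common heart. Every $\sigma$-semistable object lies in a shift of $\Cohp$, so $\tau\in B_\varepsilon(\sigma)$ as soon as $\delta<\sin(\pi\varepsilon)$.

Thus $U(X)$ is homeomorphic to the convex set $\Omega$. By Proposition~\ref{clopen} it is a component.
\end{proof}

We also recover the statement of \cite[Theorem 4.4]{Me} that, for $d\ge3$, the central charge map on $U(X)$ is not a covering of its image. It is the map $(u,v)\mapsto(e^{i\pi u},e^{i\pi v})$ from $\Omega$ onto $(\mathbb{C}^*)^2$, and path lifting fails for the image of a segment joining a point of $\Omega$ to $\partial\Omega$.

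\begin{remark}\label{disc}
For $d\ge4$ the space $\Stab(X)$ is disconnected. Indeed, a nontrivial $L\in\Pic^0(X)$ has no cohomology. So by \eqref{homs}, Lemma~\ref{smc} applies to the objects $k(y)$, $\cO_X[3]$ and $L[1]$ with $L\not\cong\cO_X$. The central charge $Z_{(1)}$ maps each of them to $-1$ or $i$, and thus defines a point of $\Stab(X)$ with this heart. There $\cO_X$ has phase $-5/2$, while the other $L$ have phase $-1/2$. This point lies outside the component $U(X)$.
\end{remark}

\begin{remark}\label{low}
For completeness we treat $d\le2$. For $d=1$, Theorem~\ref{main} follows from \cite[Theorem 9.1]{Br1}, which identifies $\Stab(X)$ with $\Glt$ as a single free orbit.

For $d=2$ the class $c_2$ need not vanish. We then let $L$ run through all slope stable vector bundles in Proposition~\ref{gen}, in the definition of $\Coh_{(1)}(X)$ and in the proof of Corollary~\ref{explicit}. Proposition~\ref{gen} remains true because reflexive sheaves on a surface are locally free. Nonzero morphisms between these bundles are invertible, and $\ch_2(L)=-c_2(L)\le0$ by the Bogomolov inequality \cite[Corollary 3]{BS}. So \eqref{charge} and Corollary~\ref{hearts}, including \eqref{cone}, still hold. In particular, in the existence part of Proposition~\ref{bij} all simple objects have phases between $\phi$ and $\psi+1$. The proof of Theorem~\ref{main} is then unchanged, except for the uniqueness part of that proposition. For this we follow \cite[Lemma 10.1]{Br2}.

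Rotate $\sigma\in U(X)$ so that $\phi=1$. Then $\Ima Z=c\cdot\rk$ for some $c\in\mathbb{R}$, and we must show that $Z$ determines $\cA=\cP((0,1])$. Let $E\in\cA$ be stable and not a skyscraper sheaf. The $k(y)$ are stable by Proposition~\ref{strict}, so comparing phases and using Serre duality we get $\Hom(E,k(y)[i])=0$ for $i\ne0,1$. Thus $E$ is locally a complex of free modules in degrees $-1$ and $0$, and $H^{-1}(E)$ is torsionfree. A heart concentrated in these two degrees is a tilt of $\Coh(X)$ \cite[Lemma 1.1.2]{Po}, so $\cA$ contains $H^{-1}(E)[1]$ and $H^0(E)$. If $c>0$, this forces $H^{-1}(E)=0$, and $\cA=\Coh(X)$. If $c<0$, it forces $H^0(E)$ to be torsion. If $c=0$, then $E$ has phase $1$, so $\Hom(E,k(y))=0$ for all $y$, and $H^0(E)=0$. In the last two cases $\cA$ is the tilt of $\Coh(X)$ at the pair of torsion and torsionfree sheaves. Hence $Z$ determines $\cA$.
\end{remark}

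\begin{thebibliography}{99}

\bibitem{AN} S.~Al-Nofayan, \emph{Simple objects in the heart of a t-structure}, J. Pure Appl. Algebra \textbf{213} (2009), 54--59.

\bibitem{BS} S.~Bando and Y.-T.~Siu, \emph{Stable sheaves and Einstein--Hermitian metrics}, in: Geometry and Analysis on Complex Manifolds, World Scientific, 1994, 39--50.

\bibitem{Bo} L.~Bonfert, \emph{Derived projective covers and Koszul duality of simple-minded and silting collections}, arXiv:2309.00554.

\bibitem{Br1} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007), 317--345.

\bibitem{Br2} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem{FLZ} L.~Fu, C.~Li and X.~Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5669--5690.

\bibitem{HMS} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \emph{Stability conditions for generic K3 categories}, Compos. Math. \textbf{144} (2008), 134--162.

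\bibitem{Il} L.~Illusie, \emph{G\'en\'eralit\'es sur les conditions de finitude dans les cat\'egories d\'eriv\'ees}, SGA 6, Expos\'e I, Lecture Notes in Math. \textbf{225}, Springer, 1971.

\bibitem{Ma} E.~Macr\`i, \emph{Stability conditions on curves}, Math. Res. Lett. \textbf{14} (2007), 657--672.

\bibitem{Me} S.~Meinhardt, \emph{Stability conditions on generic complex tori}, arXiv:0708.3053.

\bibitem{Ok} S.~Okada, \emph{Stability manifold of $\mathbb{P}^1$}, J. Algebraic Geom. \textbf{15} (2006), 487--505.

\bibitem{Po} A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007), 109--134.

\bibitem{Ve} M.~Verbitsky, \emph{Coherent sheaves on generic compact tori}, arXiv:math/0310329.

\bibitem{Vo} C.~Voisin, \emph{A counterexample to the Hodge conjecture extended to K\"ahler varieties}, Int. Math. Res. Not. 2002, no.~20, 1057--1075.

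\end{thebibliography}

\end{document}
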